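\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\T}[1]{#1^{\mathsf{T}}}
\newcommand{\Proj}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textit{Proof.}}{\quad$\square$\par\medskip}

\title{A linear parametrization argument for the singularities of the general Gough-Stewart platform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Coste and Moussa that the singular configurations of a general Gough-Stewart platform form a rational variety over $\R$. A singular configuration is recovered from its orientation and from the direction of the axis of its reciprocal twist by solving one linear system. The same system shows, without computer algebra, that the surface of singular positions is a quadric blown up in five points.
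\end{abstract}

\section*{Introduction}

A Gough-Stewart platform is a rigid body held above a base by six limbs of adjustable length. A configuration is singular when the Pl\"ucker vectors of the limbs are linearly dependent \cite{Mer}. The body then has an infinitesimal motion, called a reciprocal twist, which locking the limbs does not prevent. The singular configurations form a hypersurface $\Sing$ in the group $\SE(3)$ of rigid motions.

Rational parametrizations of such loci were found for planar 3-R\underline PR robots in \cite{HG}, for a special class of platforms in \cite{BG}, for planar base and platform in \cite{CM15}, and for linear pentapods in \cite{RN}. The general platform was settled by Coste and Moussa \cite{CM}. They work with the cubic surface $\Sigma$ of singular positions over the field $\R(\SO(3))$. By elimination they show that the reciprocal twists lie on a quadric surface $Q$, then that $\Sigma$ is birational to $Q$, and finally that $Q$ has a rational point. Their argument uses the nonsingularity of $\Sigma$ and of $Q$, which rests on an example treated by computer algebra. With a study of the points at infinity, they also show that the projective closure of $\Sigma$ is $Q$ blown up in five points.

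We take from \cite{CM} the idea of using the reciprocal twist $(\Omega,V)$, but we keep only the direction of its angular velocity $\Omega$. The position $P$ enters the reciprocity equations only through $P\times\Omega$ and $P\cdot V$. With these as unknowns in place of $P$, and $\Omega$ given, the equations become a square linear system, and its solution is the parametrization. Neither the cubic nor the quadric is needed, so no nonsingularity has to be checked. To see that no component of $\Sing$ is missed, we let the architecture vary: the determinant is then irreducible for the same reason as a generic determinant. The only numerical verification concerns two triangular matrices with entries $0,\pm1$.

Section \ref{locus} fixes the notation and proves the irreducibility. Section \ref{axis} gives the parametrization and completes the proof of rationality. Section \ref{closure}, on which this proof does not depend, derives the blowing-up theorem from the same linear system. No result of \cite{CM} is used.

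\section{The singularity locus for a variable architecture}\label{locus}

\subsection{Notation}

An architecture is a point $a=(A_i,b_i)_{i=1,\ldots,6}$ of $\R^{36}$, where $A_i$ is the $i$-th joint of the base in the fixed frame and $b_i$ the $i$-th joint of the platform in the moving frame. A property holds for a \emph{generic} platform if it holds outside a proper algebraic subset of $\R^{36}$. Our theorems are invariant under changes of origin in the two frames, so the normalization $A_1=b_1=0$ of \cite{CM} would make no difference.

For a configuration $(R,P)\in\SE(3)$, with rotation $R$ and translation $P$, put
$$B_i=Rb_i+P,\qquad C_i=Rb_i-A_i\;.$$
Let $\Jac$ be the $6\times6$ matrix whose $i$-th row is the Pl\"ucker vector
$$(B_i-A_i,\ A_i\times B_i)=(C_i+P,\ A_i\times(C_i+P))\;.$$
The singularity locus $\Sing\subset\SE(3)$ is the zero set of $\det(\Jac)$.

All varieties are reduced. In Sections \ref{locus} and \ref{axis} we argue with their complex points, the dot and cross products being extended bilinearly. We recall that $\SO(3)$ is irreducible and rational over $\R$, by Cayley's parametrization $N\mapsto(I+N)(I-N)^{-1}$ with $N$ skew-symmetric.

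\subsection{Irreducibility}

Write $\delta$ for $\det(\Jac)$ regarded as a polynomial in twelve independent points $A_i,B_i$. In rigidity theory it is the pure condition of two bodies joined by six bars; the factorization of such polynomials is studied in \cite{WW}. The proof below adapts the textbook argument for the generic determinant.

\begin{lemma}\label{irred}
The polynomial $\delta$ is irreducible over $\C$.
\end{lemma}

\begin{proof}
It is not constant: it vanishes at the origin, and it equals $1$ when the pairs $(A_i,B_i-A_i)$ are $(0,e_1)$, $(0,e_2)$, $(0,e_3)$, $(e_2,e_3)$, $(e_3,e_1)$, $(e_1,e_2)$, where $e_1,e_2,e_3$ is the standard basis.

Suppose $\delta=fg$. Since $\delta$ has degree at most $1$ in each of the twelve points, no point occurs in both factors. So we can colour the points red and blue in such a way that $f$ involves only red points and $g$ only blue ones. If $A_i$ and $B_i$ had different colours, the substitution $B_i=A_i$ would merely rename variables in one factor, and the product would remain nonzero. But this substitution annihilates a row of $\Jac$. Hence both ends of a limb have the same colour. In the same way any two limbs have the same colour, because the substitution $(A_j,B_j)=(A_i,B_i)$ makes two rows equal. Thus only one colour is used, and $f$ or $g$ is constant.
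\end{proof}

We gather the singularity loci of all architectures in
$$\mathcal S=\{(a,R,P)\in\C^{36}\times\SE(3)\ :\ \det(\Jac)=0\}\;.$$
The change of variables $b_i\mapsto B_i=Rb_i+P$ identifies $\mathcal S$ with $\{\delta=0\}\times\SE(3)$. Therefore $\mathcal S$ \emph{is irreducible, of dimension} $41$.

\section{Parametrization by the direction of the reciprocal twist}\label{axis}

\subsection{The reciprocity equations as a linear system}

A twist $(\Omega,V)$ is reciprocal to the six limbs when
$$(C_i+P)\cdot V+(A_i\times(C_i+P))\cdot\Omega=0,\qquad i=1,\ldots,6.$$
The matrix of these equations in $(V,\Omega)$ is $\Jac$. If we put
\begin{equation}\label{Wh}
W=P\times\Omega,\qquad h=P\cdot V,
\end{equation}
they read
\begin{equation}\label{lin}
C_i\cdot V+A_i\cdot W+h=-(A_i\times C_i)\cdot\Omega,\qquad i=1,\ldots,6,
\end{equation}
and we also have
\begin{equation}\label{orth}
\Omega\cdot W=0\;.
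\end{equation}
For given $a,R,\Omega$, this is a linear system of seven equations in the seven unknowns $(V,W,h)$. We denote its determinant by $D$; it is a linear form in $\Omega$.

\begin{lemma}\label{recover}
Suppose $\Omega\cdot V\neq0$. For every $(W,h)$ with $\Omega\cdot W=0$, exactly one $P$ satisfies (\ref{Wh}), namely
\begin{equation}\label{P}
P=\frac{V\times W+h\,\Omega}{\Omega\cdot V}\;.
\end{equation}
\end{lemma}

\begin{proof}
The identity $V\times(P\times\Omega)+(P\cdot V)\,\Omega=(\Omega\cdot V)\,P$ shows that (\ref{P}) is a left inverse of the linear mapping $P\mapsto(W,h)$ from $\C^3$ to $\Omega^\perp\times\C$. Both spaces have dimension $3$.
\end{proof}

The parametrization is now at hand: \emph{choose $R$ and $\Omega$, solve (\ref{lin})--(\ref{orth}), and apply (\ref{P})}. Multiplying $\Omega$ by a scalar multiplies $(V,W,h)$ by the same scalar, so $P$ depends on $\Omega$ only through its direction $[\Omega]\in\Proj^2$.

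Let us say where this procedure is defined and invertible. At a point of $\mathcal S$ where $\Jac$ has rank $5$, the reciprocal twist is unique up to a factor, and is given locally by the cofactors of a row. So the conditions
$$\mathrm{rank}(\Jac)=5,\qquad \Omega\cdot V\neq0,\qquad D\neq0$$
define an open subset $U$ of $\mathcal S$, on which $\Dir(a,R,P)=(a,R,[\Omega])$ is a regular mapping. In the other direction, let $U'$ be the open subset of $\C^{36}\times\SO(3)\times\Proj^2$ where $D\neq0$, where the solution of (\ref{lin})--(\ref{orth}) satisfies $\Omega\cdot V\neq0$, and where $\Jac$ has rank at least $5$ at the position (\ref{P}). By Cramer's rule, $\Pos(a,R,[\Omega])=(a,R,P)$ is regular on $U'$.

\begin{proposition}\label{iso}
$\Dir$ and $\Pos$ are inverse isomorphisms between $U$ and $U'$, defined over $\mathbb Q$.
\end{proposition}

\begin{proof}
At a point of $U$, the triple $(V,P\times\Omega,P\cdot V)$ is the unique solution of (\ref{lin})--(\ref{orth}), and (\ref{P}) gives back $P$. So $\Dir$ maps $U$ into $U'$ and $\Pos\circ\Dir$ is the identity.

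At a point of $U'$, the position (\ref{P}) satisfies (\ref{Wh}) by Lemma \ref{recover}. Then (\ref{lin}) says that $(\Omega,V)$ is a nonzero reciprocal twist at this position. So $\Pos$ maps $U'$ into $U$ and $\Dir\circ\Pos$ is the identity. All the formulas have rational coefficients.
\end{proof}

\subsection{A case study}\label{case}

We check that $U$ is not empty. Any point will do, however special its architecture. Take $R=I$, $P=0$ and $b_i=A_i+C_i$, with
$$
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
A_i&0&0&0&e_1+e_3&e_2+e_3&e_1\\
C_i&0&e_1&e_2&e_1&e_2&e_3-e_2\\
A_i\times C_i&0&0&0&e_2&-e_1&-e_2-e_3
\end{array}
$$
The rows of $\Jac$ are the $(C_i,A_i\times C_i)$. The first is zero, and each of the others has a nonzero entry in a column where all the earlier rows vanish. So the rank is $5$. The reciprocal twist is $\Omega=V=e_3$, and $\Omega\cdot V=1$. In the homogeneous system associated with (\ref{lin})--(\ref{orth}), the last equation gives $W_3=0$, and the other six give in turn $h=0$, $V_1=0$, $V_2=0$, $W_1=0$, $W_2=0$, $V_3=0$. Hence $D\neq0$, and our point is in $U$.

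\subsection{Rationality}

\begin{theorem}\label{main}
For a generic Gough-Stewart platform, the hypersurface $\Sing\subset\SE(3)$ is irreducible over $\C$ and rational over $\R$. More precisely, $(R,P)\mapsto(R,[\Omega])$ is a birational equivalence from $\Sing$ to $\SO(3)\times\Proj^2$, defined over $\R$.
\end{theorem}

\begin{proof}
Denote by $U_a$ and $U'_a$ the fibres of $U$ and $U'$ over $a\in\C^{36}$. Since $\mathcal S$ is irreducible of dimension $41$ and $U$ is not empty, $\mathcal S\setminus U$ has dimension at most $40$. By the theorem on the dimension of fibres, $\Sing\setminus U_a$ has dimension at most $40-36=4$ for $a$ outside a proper algebraic subset of $\C^{36}$. Enlarging this subset, we may also assume $U'_a\neq\emptyset$, because $U'$ is open and not empty. The excluded real architectures form a proper algebraic subset of $\R^{36}$.

Take any other real $a$. Every component of $\Sing$ has dimension at least $5$, as $\Sing$ is defined by one equation in $\SE(3)$. So $U_a$ is dense in $\Sing$. By Proposition \ref{iso}, it is isomorphic over $\R$ to the nonempty open subset $U'_a$ of $\SO(3)\times\Proj^2$, a variety which is irreducible and rational over $\R$.
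\end{proof}

The equivalence preserves $R$. It therefore shows also that the generic fibre $\Sigma$ of $\Sing\to\SO(3)$ is rational over the field $K=\R(\SO(3))$.

\section{The cubic surface and the quadric of twists}\label{closure}

We now recover the finer description of $\Sigma$ given in \cite{CM}. Here $R\in\SO(3)(K)$ is the generic rotation, and points are taken in an algebraic closure $k$ of $K$. We write $\Sigma^h$ for the closure of $\Sigma$ in $\Proj^3$, with homogeneous coordinates $(P:w)$. The method is to recognize in our linear system a classical construction of Castelnuovo with skew-symmetric matrices of size $5$. For this construction, and for the classical description of the lines used below, see \cite[Sections 2 and 3]{Dol}.

\subsection{A skew-symmetric matrix}

For $t=(\Omega,V,W,h)\in k^{10}$, let $\widehat\Omega$ be the matrix of $X\mapsto\Omega\times X$, and put
$$M(t)=\begin{pmatrix}\widehat\Omega&W&V\\-\T W&0&-h\\-\T V&h&0\end{pmatrix},\qquad
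\kappa(t)=\begin{pmatrix}V\times W+h\,\Omega\\ \Omega\cdot V\\-\Omega\cdot W\end{pmatrix}.$$
Up to sign, the entries of $\kappa(t)$ are the five principal Pfaffians of size $4$ of $M(t)$. When $M(t)$ has rank $4$, its kernel is spanned by $\kappa(t)$. The Pfaffians generate the ideal of the locus $G\subset\Proj^9$ of matrices of rank $2$. This locus is the Grassmannian of lines in $\Proj^4$, which is nonsingular of dimension $6$ and degree $5$.

For $p=(P:w)\in\Proj^3$, let $F_p$ be the space of those $t$ for which $(P,w,0)$ is in the kernel of $M(t)$, that is,
\begin{equation}\label{Fp}
wW=P\times\Omega,\qquad P\cdot W=0,\qquad wh=P\cdot V\;.
\end{equation}
For $w=1$ this is equivalent to (\ref{Wh}). For $w=0$ it says that $\Omega$ is a multiple of $P$ and that $V,W$ are orthogonal to $P$. In both cases $\dim F_p=6$. Let $E\subset k^{10}$ be the space of solutions $t$ of (\ref{lin}). Then $P\in\Sigma$ if and only if $E\cap F_{(P:1)}\neq0$.

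\begin{lemma}\label{general}
For a generic platform, $\dim E=4$ and the following hold.
\begin{enumerate}
\item[(i)] The equation $\Omega\cdot W=0$ defines a nonsingular quadric $Q\subset\Proj(E)$, and $t\mapsto(\Omega,V)$ is injective on $E$.
\item[(ii)] $\Proj(E)$ meets $G$ transversally in five points, and $\Omega\neq0$ at each of them.
\item[(iii)] $\dim(E\cap F_p)\leq1$ for every $p\in\Proj^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
These properties hold for a general $4$-dimensional subspace $E$ of $k^{10}$. For (i), the form $\Omega\cdot W$ has rank $6\geq4$, and $\Omega=V=0$ has codimension $6\geq4$. Property (ii) follows from Bertini's theorem, since $G$ is irreducible and $\Omega$ does not vanish identically on it. For (iii), when $p$ is fixed, the $E$ for which $E\to k^{10}/F_p$ has corank at least $2$ have codimension $4$, while $p$ has only three parameters.

It remains to see that a general subspace comes from a platform. The coefficient vectors $(A\times C,C,A,1)$ of the equations (\ref{lin}) fill an open subset of an irreducible variety of dimension $6$ in the dual $\Proj^9$. This variety spans $\Proj^9$, since the ten coordinates are linearly independent polynomials. If an irreducible variety of dimension at least $2$ spans a projective space, its general hyperplane section is irreducible and spans the hyperplane \cite[Proposition 18.10]{Har}. Applying this four times, we find that a general $\Proj^5$ is spanned by six coefficient vectors. Hence $(A_i,C_i)_i\mapsto E$ is a dominant rational mapping to the Grassmannian of $4$-dimensional subspaces.

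As $a\mapsto(A_i,C_i)_i$ is an automorphism of $k^{36}$, the conclusions hold wherever some nonzero polynomial in $a$ with coefficients in $k$ does not vanish. Expanding its coefficients in a basis of $k$ over $\R$ shows that its real zeros form a proper algebraic subset of $\R^{36}$.
\end{proof}

By (i), we may regard $Q$ as a quadric surface in the space $\Proj^5$ of twists.

\subsection{The blowing-up}

\begin{theorem}\label{blow}
For a generic Gough-Stewart platform, $\Sigma^h$ is a nonsingular cubic surface. The reciprocal twist extends to a regular mapping $\Sigma^h\to Q$, defined over $K$, which blows up five distinct points of $Q$. The exceptional curves are five lines, each meeting the same two skew lines of $\Sigma^h$, and both sets of lines are defined over $K$. A point of $\Sigma$ is on an exceptional line exactly when its reciprocal twist is a pure rotation; every limb is then coplanar with the axis.
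\end{theorem}

\begin{proof}
Consider the closed set
$$Y=\{(p,[t])\in\Proj^3\times\Proj(E)\ :\ t\in F_p\}\;.$$
The last entry of $\kappa$ is the equation of $Q$. So, away from the five points of (ii), $Y$ is the graph of the mapping from $Q$ to $\Proj^3$ given by the first four entries of $\kappa$. By (ii), these four quadratic forms generate the ideal sheaf of the five points on $Q$. The closure of the graph is therefore the blowing-up of $Q$ in these points. Above each of them, the fibre of $Y$ is a linear space which contains the exceptional curve. It has dimension at most $1$, by the first equation of (\ref{Fp}) and $\Omega\neq0$. Hence $Y$ is this blowing-up, and its exceptional curves are lines $d_1,\ldots,d_5$.

By (iii), the system (\ref{Fp}) in $t\in E$ has rank exactly $3$ at every point $p$ of the image of $Y$ in $\Proj^3$. By Cramer's rule its solution $[t]$ is a regular function of $p$, so $Y$ is isomorphic to its image. If $f_1,f_2$ are the classes of the rulings of $Q$ and $d=\sum d_j$, the class of a plane section is $\eta=2f_1+2f_2-d$, and $\eta^2=8-5=3$. Thus the image is a nonsingular cubic surface. Its affine part is $\Sigma$, so it is $\Sigma^h$. The whole construction is defined over $K$.

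A form of bidegree $(2,1)$ or $(1,2)$ on $Q$ has six coefficients, so it can be made to vanish at the five points. The classes $\ell_1=2f_1+f_2-d$ and $\ell_2=f_1+2f_2-d$ are therefore effective, and
$$\eta\cdot\ell_i=1,\qquad \ell_i^2=-1,\qquad \ell_1\cdot\ell_2=0,\qquad \ell_i\cdot d_j=1\;.$$
Each of these classes thus consists of a single line, and the two lines are skew and meet every $d_j$. The Galois group of $k/K$ permutes the $f_i$ and the $d_j$, hence also the $\ell_i$.

Finally, at $P\in\Sigma$ the relations (\ref{Wh}) give $\kappa(t)=(\Omega\cdot V)\,(P,1,0)$. So $P$ is on an exceptional line if and only if $\Omega\cdot V=0$, and then $\Omega\neq0$ by (ii). These conditions characterize pure rotations, and a line is reciprocal to a rotation when it is coplanar with the axis.
\end{proof}

\section*{Conclusion}

The singularity locus is rational because the reciprocity equations become linear once the orientation and the direction of the twist are fixed. In terms of Theorem \ref{blow}, passing from the twist to its direction is the projection of $Q$ from the unique point of $\Proj(E)$ where $\Omega=0$. This point lies on $Q$, as equation (\ref{orth}) shows, which explains why the quadric of \cite{CM} can be bypassed.

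Proposition \ref{iso} applies to every architecture: whenever $U_a$ is not empty, it parametrizes one component of $\Sing$. Genericity serves only to ensure that this component exists and that there is no other. Our dimension count does not identify the architectures for which this fails, and it would be interesting to describe them geometrically.

\end{document}
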